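\documentclass[a4paper,12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\theoremstyle{definition}
\newtheorem{define}[thm]{Definition}
\newtheorem{note}[thm]{Note}

\newcommand{\cf}{\mathord{\mathrm{cf}}}
\newcommand{\size}[1]{\left\vert {#1} \right\vert}
\newcommand{\ka}{\kappa}
\newcommand{\la}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\pkl}{\mathcal{P}_\kappa \lambda}

\title{A short proof of the Ketonen--Usuba theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{$\delta$-strongly compact cardinal, Lindel\"of space, uniform ultrafilter}
\subjclass[2020]{Primary 03E55, 54A25}

\begin{document}

\begin{abstract}
Extending a theorem of Ketonen, Usuba showed that $\ka$ is
$\delta$-strongly compact exactly when each regular $\la \ge \ka$ carries a
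$\delta$-complete uniform ultrafilter, and exactly when all products of
$\delta$-Lindel\"of spaces are $\ka$-Lindel\"of.
We give a short, self-contained proof.
The hard implication consists of a counting argument and one induction.
It uses no ultrapowers, weak normality or stationary sets,
and it treats regular and singular cardinals alike.
\end{abstract}
\maketitle

\section{Introduction}

The following weakening of strong compactness is due to Bagaria and Magidor.

\begin{define}[\cite{BM1, BM2}]\label{def}
Given uncountable cardinals $\delta \le \ka$, we call $\ka$
\emph{$\delta$-strongly compact} if each $\ka$-complete filter is contained in a
$\delta$-complete ultrafilter over the same set.
\end{define}

Ketonen \cite{K} discovered that strong compactness, the case $\delta=\ka$,
follows from the mere existence of $\ka$-complete uniform ultrafilters over the
regular cardinals $\la\ge\ka$. Here an ultrafilter over $\la$ is \emph{uniform}
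if all its members have size $\la$.
Usuba \cite{U} extended this to arbitrary $\delta$.
His theorem is the equivalence of (1) and (2) below;
we add (3) because it is all that our proof needs.

\begin{thm}[Ketonen, Usuba]\label{main}
For uncountable cardinals $\delta \le \ka$, the following are equivalent:
\begin{enumerate}
\item $\ka$ is $\delta$-strongly compact.
\item Each regular $\la \ge \ka$ carries a $\delta$-complete uniform ultrafilter.
\item For each cardinal $\la \ge \ka$, the successor $\la^+$ carries a
$\delta$-complete uniform ultrafilter.
\end{enumerate}
\end{thm}

The proof of (2) $\Rightarrow$ (1) in \cite{U}, which follows \cite{K},
forms sums of weakly normal ultrafilters to obtain, for each regular $\la\ge\ka$,
an ultrapower $j:V \to M$ with $\cf^M(\sup j[\la])<j(\ka)$.
The shortest earlier proof known to us is Ketonen's second one, as presented by
Goldberg (\cite[Theorem 70]{G1}, \cite[Section 7.2]{G2}).
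It obtains the same inequality from a suitably minimal ultrafilter.
Both proofs then need a further theorem to convert this bound on a cofinality
into a small set in $M$ covering $j[\la]$, and finally the passage from such
covers to the extension of filters.

We work directly with Definition \ref{def}, by induction on the number $\la$ of
sets to be put into an ultrafilter. The point is to run the induction through
\emph{all} cardinals, and to use at stage $\la$ an ultrafilter over $\la^+$.
Any uniform ultrafilter over $\la^+$ exhibits a family of size $\la$ as a limit
of smaller subfamilies, and we take the corresponding limit of the ultrafilters
already found for these subfamilies.
This property of ultrafilters over $\la^+$ is a classical result of
\v Cudnovski\u\i--\v Cudnovski\u\i\ \cite{CC} and Kunen--Prikry \cite{KP}.
We prove it in a few lines (Lemma \ref{small}), so no cited result is used in
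our proofs. Our contribution is the observation that this lemma and the
induction replace all the machinery above.

The topological characterization in \cite{U}, whose case $\delta=\om_1$ is due
to Bagaria and Magidor \cite{BM2}, then follows by the usual arguments.
We include them to make the proof of the whole equivalence self-contained.

\begin{thm}[Usuba]\label{top}
For uncountable cardinals $\delta \le \ka$, the following are equivalent:
\begin{enumerate}
\item $\ka$ is $\delta$-strongly compact.
\item All products of $\delta$-Lindel\"of spaces are $\ka$-Lindel\"of.
\end{enumerate}
\end{thm}

We close this section with our conventions.
We work in ZFC, and neither $\delta$ nor $\ka$ is assumed to be regular.
Filters are proper, and \emph{$\mu$-complete} means closed under intersections
of fewer than $\mu$ sets.
When an ultrafilter $U$ is given, \emph{almost all $\alpha$} means all $\alpha$
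in some member of $U$.

\begin{define}
A family $E$ of subsets of a non-empty set $A$ is \emph{$\mu$-centered} if any
fewer than $\mu$ members of $E$ have a common point.
A space is \emph{$\mu$-Lindel\"of} if each of its open covers has a subcover with
fewer than $\mu$ members.
\end{define}

Thus a $\mu$-complete filter is $\mu$-centered, and a non-empty space is
$\mu$-Lindel\"of if and only if each $\mu$-centered family of closed sets has a
common point.

\section{On uniform ultrafilters}

This section contains the proof of Theorem \ref{main}.
We begin with the easy implication (1) $\Rightarrow$ (2).
If $\la \ge \ka$ is regular, the filter
$\{X \subseteq \la \mid \size{\la \setminus X}<\la\}$ is $\ka$-complete.
By (1) it extends to a $\delta$-complete ultrafilter, which is necessarily uniform.
The implication (2) $\Rightarrow$ (3) holds because successor cardinals are regular.

For (3) $\Rightarrow$ (1) we need one lemma.

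\begin{lemma}[\cite{CC, KP}]\label{small}
Let $E$ be a set of infinite cardinality $\la$, and $U$ a uniform ultrafilter
over $\la^+$. Then there are sets $E_\alpha \subseteq E$ for $\alpha<\la^+$,
each of size $<\la$, such that every member of $E$ belongs to $E_\alpha$ for
almost all $\alpha$.
\end{lemma}
\begin{proof}
For each $\alpha<\la^+$ choose a function $f_\alpha:\la^+ \to \la$ which is
one-to-one on $\alpha$. For $\eta<\la^+$ let
\[
B_\eta=\{\xi<\la^+ \mid f_\alpha(\xi) \le f_\alpha(\eta)
\text{ for almost all } \alpha\}.
\]
Since $U$ is an ultrafilter, for any $\xi,\eta<\la^+$ we have $\xi \in B_\eta$ or
$\eta \in B_\xi$. Hence some $B_\eta$ has size at least $\la$.
Indeed, if $\size{B_\xi}<\la$ for all $\xi<\la$, then there is $\eta<\la^+$
outside $\bigcup_{\xi<\la} B_\xi$, and for this $\eta$ we have
$\la \subseteq B_\eta$.

Fix $\eta$ with $\size{B_\eta} \ge \la$.
After renaming the members of $E$, we may assume $E \subseteq B_\eta$. Put
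\[
E_\alpha=\{\xi \in E \cap \alpha \mid f_\alpha(\xi) \le f_\alpha(\eta)\}.
\]
Then $f_\alpha$ maps $E_\alpha$ injectively into the ordinal
$f_\alpha(\eta)+1<\la$, so $\size{E_\alpha}<\la$.
Given $\xi \in E$, almost all $\alpha$ satisfy $\xi<\alpha$ because $U$ is uniform,
and $f_\alpha(\xi) \le f_\alpha(\eta)$ because $\xi \in B_\eta$.
Thus $\xi \in E_\alpha$ for almost all $\alpha$.
\end{proof}

\begin{prop}\label{ext}
Assume condition (3) of Theorem \ref{main}.
Then every $\ka$-centered family $E$ of subsets of a non-empty set $A$ is
contained in a $\delta$-complete ultrafilter over $A$.
\end{prop}
\begin{proof}
We use induction on $\la=\size{E}$.
If $\la<\ka$, take the principal ultrafilter at a common point of the members of $E$.

If $\la \ge \ka$, let $U$ be a $\delta$-complete uniform ultrafilter over $\la^+$,
and take the subfamilies $E_\alpha$ given by Lemma \ref{small}.
By the induction hypothesis, each $E_\alpha$ is contained in a $\delta$-complete
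ultrafilter $W_\alpha$ over $A$. Let
\[
W=\{X \subseteq A \mid X \in W_\alpha \text{ for almost all } \alpha\}.
\]
As $U$ and the $W_\alpha$ are ultrafilters, so is $W$.
Given fewer than $\delta$ members of $W$, the $\delta$-completeness of $U$ shows
that almost every $W_\alpha$ contains them all, and hence contains their
intersection. So $W$ is $\delta$-complete.
Finally, each $X \in E$ lies in $E_\alpha \subseteq W_\alpha$ for almost all
$\alpha$, so $E \subseteq W$.
\end{proof}

Since $\ka$-complete filters are $\ka$-centered, Theorem \ref{main} is proved.

\begin{note}
\begin{enumerate}
\item In the standard terminology, Lemma \ref{small} says that uniform
ultrafilters over $\la^+$ are $(\la,\la)$-regular; see Lipparini
\cite[Theorem 2.1]{L1} for its history.
The devices in its proof are also known.
The injections into $\la$ and the renaming occur in the proof of
\cite[Theorem 2.2]{L1}, and regularity is derived from eventually different
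functions, such as our $\alpha \mapsto f_\alpha(\xi)$, in Benda--Ketonen \cite{BK}.
\item The ultrafilter $W$ is the usual $U$-limit of the $W_\alpha$, a projection
of the kind of sum used in \cite{K, U}.
Taking limits along regular ultrafilters is a familiar way to prove covering
properties of spaces; see Caicedo \cite{C} and Lipparini \cite{L2}.
\end{enumerate}
\end{note}

The earlier proofs also give a local statement, and so does ours.
Let $\pkl=\{x \subseteq \la \mid \size{x}<\ka\}$.
An ultrafilter over $\pkl$ is \emph{fine} if it contains the set
$\{x \in \pkl \mid \xi \in x\}$ for each $\xi<\la$.

\begin{cor}
Let $\delta \le \ka \le \la$ be uncountable cardinals with $\la$ regular.
If each regular cardinal in the interval $[\ka,\la]$ carries a $\delta$-complete
uniform ultrafilter, then every $\ka$-centered family of size at most $\la$ is
contained in a $\delta$-complete ultrafilter.
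In particular, $\pkl$ carries a $\delta$-complete fine ultrafilter.
\end{cor}
\begin{proof}
Repeat the induction in Proposition \ref{ext}.
A stage $\mu$ with $\ka \le \mu<\la$ uses an ultrafilter over $\mu^+ \le \la$,
which is available.
At stage $\la$, write $E=\{X_\xi \mid \xi<\la\}$, and use a $\delta$-complete
uniform ultrafilter $U$ over $\la$ with the subfamilies
$E_\alpha=\{X_\xi \mid \xi<\alpha\}$ for $\alpha<\la$.
For the last assertion, the sets $\{x \in \pkl \mid \xi \in x\}$ with $\xi<\la$
form a $\ka$-centered family.
\end{proof}

\section{On products of $\delta$-Lindel\"of spaces}

We now deduce Theorem \ref{top}.
The forward direction is the ultrafilter proof of Tychonoff's theorem.
For the converse we apply to an arbitrary filter the product of partitions from
\cite[Section 3]{U}, where the idea is credited to Gorelic \cite{Go}.

\begin{proof}[Proof of Theorem \ref{top}]
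(1) $\Rightarrow$ (2).
Let $X=\prod_{i \in I} X_i$ be a product of $\delta$-Lindel\"of spaces, with
projections $\pi_i$. We may assume $X \neq \emptyset$.
Let $E$ be a $\ka$-centered family of closed subsets of $X$.
By Theorem \ref{main} and Proposition \ref{ext}, there is a $\delta$-complete
ultrafilter $W \supseteq E$ over $X$.

For each $i \in I$, the open sets $O \subseteq X_i$ with
$\pi_i^{-1}[O] \notin W$ do not cover $X_i$.
Otherwise fewer than $\delta$ of them would cover $X_i$, and $X$ would be a union
of fewer than $\delta$ sets outside $W$.
Choose $x(i) \in X_i$ lying in none of these open sets.
Then every subbasic neighborhood of the resulting point $x$ belongs to $W$,
and hence so does every neighborhood of $x$.
Each member of $E$ therefore meets all neighborhoods of $x$ and, being closed,
contains $x$.

(2) $\Rightarrow$ (1).
Let $F$ be a $\ka$-complete filter over $A$, and $P$ the set of partitions of $A$
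into fewer than $\delta$ non-empty pieces.
With the discrete topology each $p \in P$ is $\delta$-Lindel\"of, so
$X=\prod_{p \in P} p$ is $\ka$-Lindel\"of.
A point $x \in X$ selects one piece $x(p)$ of each partition $p$.
For $B \in F$ let
\[
C_B=\Bigl\{x \in X \Bigm| B \cap \bigcap_{p \in s} x(p) \neq \emptyset
\text{ for all finite } s \subseteq P\Bigr\}.
\]
The set $C_B$ is closed, because the condition for each $s$ depends on finitely
many coordinates.
It is non-empty: fix $a \in B$ and select from each partition the piece
containing $a$.
Also $C_B \subseteq C_{B'}$ whenever $B \subseteq B'$.
As $F$ is $\ka$-complete, the family $\{C_B \mid B \in F\}$ is $\ka$-centered,
and so it has a common point $x$.

Now $F \cup \{x(p) \mid p \in P\}$ has the finite intersection property, and
extends to an ultrafilter $W$ over $A$.
To see that $W$ is $\delta$-complete, let $Y_i \in W$ for $i<\gamma$, where
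$\gamma<\delta$, and let $Y=\bigcap_{i<\gamma} Y_i$.
Partition $A$ into $Y$ and the sets
$\{a \in A \mid i \text{ is least with } a \notin Y_i\}$ for $i<\gamma$,
discarding empty pieces.
This partition is in $P$, so one of its pieces is in $W$.
Every piece other than $Y$ is disjoint from some $Y_i$, so $Y \in W$.
\end{proof}

\end{document}
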